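# Nearly holomorphic sections and positivity of the tangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz proved that irreducible homogeneous bundles on compact Hermitian symmetric spaces have non-zero nearly holomorphic sections. We remove all symmetry assumptions. For a projective manifold satisfying a finite generation hypothesis, we show that every holomorphic vector bundle has such sections if and only if the tangent bundle is big, and we find their exact growth rate. Under the same hypothesis we prove the affine case of a conjecture of Greb–Wong and Höring–Peternell. We also prove interpolation and density theorems. Finally, we show that Schwarz's $L^2$ extension criterion is false and replace it by a sharp one.

## 1. Introduction

Let $(X,\omega)$ be a connected Kähler manifold of dimension $n\ge1$ and $E$ a holomorphic vector bundle. Locally write $\omega=i\partial\bar\partial\Psi$ and $q_j=\partial\Psi/\partial z_j$. A section of $E$ is *nearly holomorphic of degree $\le m$* if locally
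$$f=\sum_{|I|\le m}f_I\,q^I,\qquad f_I\text{ holomorphic}.$$
Such sections form a space $\mathcal N^m(X,E)$, and $\mathcal N(X,E)=\bigcup_m\mathcal N^m(X,E)$. We omit $E$ when it is the trivial line bundle.

Let $\bar D$ be $\bar\partial$ followed by raising the index. Its components $\bar D_j$ act on these expressions as $\partial/\partial q_j$. Thus the $f_I$ are unique, and $f$ has a *symbol* $\bar D^mf\in H^0(X,S^mT_X\otimes E)$.

### Previous results

- Schwarz [S13, Theorem A] treats irreducible homogeneous bundles on compact Hermitian symmetric spaces. His theorem asserts that $\mathcal N(X,E)\neq0$. It also asserts that a polynomial in $z,q$ on the big cell extends to $X$ as soon as it is square integrable.
- In [S14] he proves existence and uniform density for irreducible homogeneous bundles on flag manifolds with invariant metrics. He also shows that all symbols occur if $H^1(X,S^kT_X\otimes E)=0$ for all $k$.
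- Nearly holomorphic sections are algebraic sections on the *canonical extension* $Z\to X$ of Greb–Wong [GW]; see §2. Höring–Peternell [HP1, Theorem 1.2] prove that $Z$ is affine if $T_X$ is nef and big. This gives existence for all bundles on such $X$, which are conjecturally just the flag manifolds.
- Conversely, if $Z$ is affine then $T_X$ is big [GW], and it is conjectured to be nef [HP1, Conjecture 1.1]. This is known for surfaces [HP1] and Fano threefolds [HP2]. Denisi–Höring [DH] recently completed the Stein analogue for surfaces. The papers [HP2, DH] also produce many functions on $Z$ in individual examples where $T_X$ is not nef.

### New results

Projectivisations are in Grothendieck's sense, and a bundle is nef or big if its tautological line bundle is. For projective $X$ put
$$\operatorname{vol}(T_X)=\lim_{k\to\infty}\frac{(2n-1)!\;h^0(X,S^kT_X)}{k^{2n-1}}.$$
This is positive exactly when $T_X$ is big. In Theorems A and B, $X$ is projective and satisfies:

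**(H1)** $[\omega]\in \mathrm{NS}(X)\otimes\mathbb R$.

**(H2)** For some ample line bundle $H$, the ring $R=\bigoplus_{k,l\ge0}H^0(X,S^kT_X\otimes H^l)$ is finitely generated.

Condition (H1) holds for every Kähler metric if $H^2(X,\mathcal O)=0$. Condition (H2) holds if $\mathbb P(T_X)$ is a Mori dream space. So both hold, for instance, for every Kähler metric on a smooth projective horospherical variety [FL].

**Theorem A (existence).** *Assume (H1) and (H2). For every holomorphic vector bundle $E$,*
$$\dim\mathcal N^m(X,E)=\operatorname{rk}E\cdot\operatorname{vol}(T_X)\,\frac{m^{2n}}{(2n)!}+o(m^{2n}).$$
*Every non-zero holomorphic vector bundle on $X$ has a non-zero nearly holomorphic section if and only if $T_X$ is big.*

**Theorem B (lifting).** *Assume (H1) and (H2). The following are equivalent.*

1. *For every surjection $E\to E'$ of holomorphic vector bundles, $\mathcal N(X,E)\to\mathcal N(X,E')$ is onto.*
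2. *The algebraic variety $Z$ is affine.*
3. *$T_X$ is nef and big.*

A projective variety is *of Fano type* if it carries a klt pair with ample anti-log-canonical divisor. The variety $\mathbb P(T_X)$ is of Fano type whenever $T_X$ is nef and big. By [FL, HP2] it is also of Fano type for projective toric manifolds, for projective horospherical manifolds of Picard number one, and for the quintic del Pezzo threefold.

**Theorem C (symbols and interpolation).** *Let $\mathbb P(T_X)$ be of Fano type and let $\omega$ be any Kähler metric.*

1. *The symbol map $\mathcal N^m(X)\to H^0(X,S^mT_X)$ is onto for all $m$. Hence $\dim\mathcal N^m(X)=\sum_{k\le m}h^0(X,S^kT_X)$.*
2. *For every holomorphic vector bundle $E$, any $C^\infty$ jets of finite order at finitely many points are attained by an element of $\mathcal N(X,E)$.*

No vanishing of $H^1(X,S^kT_X)$ is assumed here. That vanishing already fails for the Hirzebruch surface $\mathbb F_2$.

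**Theorem D (density).** *Let $N=\mathbb C^a\times F$, where $F$ is a flag manifold of a compact group $U$ (possibly a point) with an invariant Kähler metric. Let a compact Lie group $K$ act through $\mathrm U(a)\times U$, with moment map $\mu$, and freely on $\mu^{-1}(0)$. Suppose that the Kähler quotient $X=\mu^{-1}(0)/K$ is projective. Then $\mathcal N(X,E)$ is dense in $C^\infty(X,E)$, in the $C^\infty$ topology, for every holomorphic vector bundle $E$.*

This covers arbitrary bundles on flag manifolds and on projective toric manifolds with their Guillemin metrics.

**Theorem E (extension).** *Let $X$ be any Kähler manifold, $A\subsetneq X$ a closed analytic subset, and $f\in\mathcal N^m(X\setminus A,E)$. Then $f$ extends to an element of $\mathcal N^m(X,E)$ if and only if $\bar D^jf\in L^2_{\rm loc}(X)$ for $0\le j\le m$. None of these conditions can be omitted, even for polynomials in $z,q$ on $\mathbb C\subset\mathbb P^1$. In particular, the extension assertion of [S13, Theorem A] is false.*

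**Method and scope.** The variety $Z$ is a deformation of $T^*X$, and the difficulty is that functions may be lost under deformation. We construct a Poisson partial compactification of $T^*X$ with rational singularities, using the semipositivity theorem of Campana–Păun. We then extend the deformation to it.

The second step is a graded version of Kaledin's twistor deformation [Ka]. For symplectic singularities, the situation of Theorem C(1), such deformations are familiar from [Ka, Na]. Theorems A and B make no assumption on singularities. Hypothesis (H2) is not automatic [DH], and we do not know whether it can be removed.

## 2. The canonical extension

Let $X$ be projective and let $V$ be the sheaf of nearly holomorphic functions of degree $\le1$. It has local basis $1,q_1,\dots,q_n$ and sits in an extension
$$0\to\mathcal O_X\xrightarrow{\,t\,}V\to T_X\to0$$
whose class is a non-zero multiple of $[\omega]$. The canonical extension is the affine bundle
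$$\pi:Z=\mathbb P(V)\setminus\{t=0\}\to X.$$
Setting $t=1$ identifies $S^mV$ with the sheaf of nearly holomorphic functions of degree $\le m$. By GAGA,
$$\mathcal N^m(X,E)=H^0(X,S^mV\otimes E),\qquad \mathcal N(X,E)=H^0(Z,\pi^*E),\tag{1}$$
where sections on $Z$ are algebraic. Up to a constant, the symbol is reduction modulo $t$.

The basis of $V$ gives local coordinates $(z,\xi)$ on $Z$. The second identification in (1) is pull-back by the smooth section $\sigma:X\to Z$ given by $\xi=q(z)$.

Assume (H1). By the $\partial\bar\partial$-lemma there are Hermitian line bundles $L_1,\dots,L_r$ and real numbers $a_i$ such that
$$\Psi_\alpha=-\sum_i a_i\log|e_{i,\alpha}|^2$$
are potentials for $\omega$. Here $e_{i,\alpha}$ are algebraic frames on an affine cover $(X_\alpha)$. Write $e_{i,\beta}=g_{i,\alpha\beta}e_{i,\alpha}$. Then $\operatorname{Spec}_XS^\bullet V$ is obtained by gluing the varieties $T^*X_\alpha\times\mathbb A^1_t$ via
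$$\xi_\beta=\xi_\alpha-t\sum_ia_i\,d\log g_{i,\alpha\beta}.\tag{2}$$
Its fibre at $t=1$ is $Z$ and its fibre at $t=0$ is $M:=T^*X$. We may replace the $L_i$ by powers, rescaling the $a_i$. We may also add further line bundles with $a_i=0$.

We write $\pi$ also for $M\to X$. Let $\mathbb G_m$ act with $\deg\xi_j=\deg t=1$. The Poisson bracket
$$\{f,h\}=\sum_j(f_{z_j}h_{\xi_j}-f_{\xi_j}h_{z_j})$$
on $M$ has degree $-1$.

## 3. A Poisson model of the cotangent bundle

We need the following form of the negativity lemma.

**Lemma 1.** *Let $\rho:Y\to Y_1$ be a projective birational morphism of normal quasi-projective varieties, with $Y$ $\mathbb Q$-factorial. Let $\Gamma\neq0$ be an effective exceptional divisor. Then $\Gamma$ has a component $F$ such that $\Gamma\cdot C<0$, where $C$ is a general complete intersection curve in a component $G$ of a general fibre of $F\to\rho(F)$.*

*Proof.* Let $e=\dim\rho(\operatorname{Supp}\Gamma)$. Cut $Y$ by the pull-backs of $e$ general hyperplanes of $Y_1$ and by $\dim Y-2-e$ general very ample divisors. On the resulting normal surface, $\Gamma$ restricts to a non-zero exceptional divisor, which has negative self-intersection. So $\Gamma$ is negative on the curve cut out by one of its components. ∎

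**Proposition 2.** *Let $\rho:Y\to Y_1$ be as in Lemma 1, with reduced exceptional divisor $B$. Suppose that $(Y,B)$ is dlt and that $K_Y+B$ is $\rho$-nef. Let $\Pi$ be a rational bivector field that is regular in codimension one on $Y_1$. Then $\Pi$ is a section of $\Lambda^2T_Y(-\log B)$ in codimension one on $Y$.*

*Proof.* Let $\Gamma$ be the polar divisor of $\Pi$ as a rational section of $\Lambda^2T_Y(-\log B)$. It is exceptional. Suppose $\Gamma\ne0$, and take $F,G,C$ from Lemma 1.

By adjunction, $F$ is normal and $(K_Y+B)|_F=K_F+\Delta_F$ with $(F,\Delta_F)$ dlt. Put $\Delta=\Delta_F|_G$. Then $(G,\Delta)$ is a projective log canonical pair with $K_G+\Delta$ nef.

We recall the structure of dlt pairs in codimension two [KM, §4.1; Ko, Chapters 3–4]. Put $d=\dim Y$. Near any point of $F$ outside a subset of codimension two in $F$, one of the following holds analytically.

- $Y$ is smooth, $F=\{y=0\}$ and $B=\{xy=0\}$. Then $\{x=0\}$ has coefficient $1$ in $\Delta_F$.
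- $Y=(\mathbb C^2_{x,y}/\mu_m)\times\mathbb C^{d-2}$ with $m\ge1$, where $\mu_m$ acts diagonally and freely on $\mathbb C^2\setminus0$, and $B=F=\{y=0\}$. Then $\{x=0\}$ has coefficient $1-1/m$ in $\Delta_F$.

The smooth charts $\mathbb C^d\to Y$ are étale in codimension one. So on each chart $\Pi$ is a regular map $\mathcal O(-\Gamma)\to\Lambda^2T(-\log B)$. By the definition of $\Gamma$, it does not vanish identically on $\{y=0\}$.

Let $\gamma:G'\to G$ be a cover adapted to $\Delta$. Outside codimension two, $G'$ lifts locally to the charts, uniquely up to $\mu_m$. Hence the equivariant bundles $\Omega^1(\log B)$ and $\mathcal O(-\Gamma)$ on the charts pull back to bundles $\mathcal W$ and $\mathcal L$ on a big open subset of $G'$. Since $G$ is general, $\Pi$ gives a non-zero map
$$\mathcal W^{\otimes2}\to\mathcal L^{-1},\qquad \deg\mathcal L^{-1}|_{\gamma^{-1}C}=\deg\gamma\cdot(\Gamma\cdot C)<0.\tag{3}$$

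The residue along $y=0$ presents $\Omega^1(\log B)|_{y=0}$ as an extension of $\mathcal O$ by the orbifold cotangent bundle of $(F,\Delta_F)$. By generic smoothness, the restriction of the latter to $G$ is an extension of the orbifold cotangent bundle of $(G,\Delta)$ by the trivial conormal bundle. So $\mathcal W^{\otimes2}$ has a filtration whose quotients are $(\gamma^*\Omega^1(G,\Delta))^{\otimes j}$ with $j\in\{0,1,2\}$.

The theorem of Campana–Păun [CP, Theorem 1.3], applied on a log resolution, states the following. If $(G,\Delta)$ is log canonical and $K_G+\Delta$ is pseudoeffective, then every torsion-free quotient of a tensor power of $\gamma^*\Omega^1(G,\Delta)$ has non-negative degree on the pull-back of any movable curve class. This contradicts (3). ∎

From now on assume (H2). Put $S=\bigoplus_kH^0(X,S^kT_X)=\mathcal O(M)$. Grading $R$ by $l$, put
$$Y_0=\operatorname{Spec}S,\qquad Y_1=\operatorname{Proj}R.$$
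Replace $H$ by a power so that $H$ is very ample and $R$ is generated over $S$ by $R_1=H^0(M,\pi^*H)$.

The variety $Y_1$ is normal and projective over $Y_0$. For $x\in H^0(X,H)$, its open subset $\{x\ne0\}$ is $\pi^{-1}(\{x\neq0\})\subset M$. So $M$ is open in $Y_1$, and its complement is the common zero set of these $x$.

This complement has codimension at least two. Indeed, if it contained a divisor $P$, then for large $l$ the sheaf $\mathcal O(l)(P)$ would have a section with a pole along $P$. That is impossible because $H^0(M,\mathcal O(l))=R_l$. In particular $K_{Y_1}$ is trivial, since $K_M$ is.

**Proposition 3.** *There is a projective birational $\mathbb G_m$-equivariant morphism $\rho:Y\to Y_1$, an isomorphism over $M$, such that:*

1. *$Y$ is $\mathbb Q$-factorial and has rational singularities;*
2. *the Poisson bracket of $M$ extends to $\mathcal O_Y$;*
3. *the graded spaces $H^i(Y,\mathcal O_Y)$ vanish in negative degrees.*

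*Proof.* Since $K_{Y_1}$ is Cartier, $Y_1$ has a unique log canonical modification [OX]. By uniqueness the action lifts to it. Let $Y$ be a crepant $\mathbb Q$-factorial dlt model of this modification [Ko, §1.4]. It is obtained by a minimal model program from a log resolution, which we take to be equivariant. Every step is then equivariant, because $\mathbb G_m$ is connected.

If $B$ is the reduced exceptional divisor of $\rho:Y\to Y_1$, then $(Y,B)$ is dlt and $K_Y+B$ is $\rho$-nef. Over the smooth variety $M$, the divisor $K_Y+B-\rho^*K_M$ is effective with support $B$, and it is $\rho$-nef. It is therefore zero there, and $\rho$ is an isomorphism over $M$.

Dlt singularities are rational [KM, Theorem 5.22], which gives (1). Proposition 2 and normality give (2).

For (3), let $W$ be a resolution of the closure in $\mathbb A^1\times Y\times Y$ of the graph of the action $\mathbb G_m\times Y\to Y$. The action on $Y_0$ extends to a morphism $\mathbb A^1\times Y_0\to Y_0$, and $Y\to Y_0$ is proper. Hence $W\to\mathbb A^1\times Y$ is proper and birational. As $Y$ has rational singularities,
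$$H^i(W,\mathcal O)=\mathbb C[\tau]\otimes H^i(Y,\mathcal O).$$
The coaction $H^i(Y,\mathcal O)\to\mathbb C[\tau^{\pm1}]\otimes H^i(Y,\mathcal O)$ factors through this group, by the last projection $W\to Y$. So no negative power of $\tau$ occurs. ∎

## 4. Extending the deformation to $Y$

Assume (H1) and (H2). After replacing the $L_i$ by powers, each $\pi^*L_i$ extends to a linearised line bundle $L_i'$ on $Y$, because $Y$ is $\mathbb Q$-factorial.

Conversely, any line bundle on $Y$ can be linearised so that its restriction to $M$ is an equivariant pull-back from $X$. We may therefore include any given line bundle on $Y$ among the $L_i'$, with $a_i=0$.

### A group of gluing data

Let $U\subset Y$ be an invariant open set and put $A=\mathcal O(U)$. Call $\sum_jf_jt^j\in A[[t]]$ *homogeneous of degree $k$* if $\deg f_j=k-j$ for all $j$. Let $\mathcal G(U)$ be the set of $r$-tuples $g=(g_1,\dots,g_r)$ of homogeneous units of $A[[t]]$. Put
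$$\delta_g=\sum_ia_i\,g_i^{-1}\{g_i,\cdot\},\qquad\nabla_g=\partial_t+\delta_g.$$
The operator $\nabla_g$ has degree $-1$ and is a derivation of both the product and the bracket.

Each $f\in A$ has a unique lift $\phi_g(f)\in f+tA[[t]]$ killed by $\nabla_g$, found by solving recursively for its coefficients. Extend $\phi_g$ continuously and $t$-linearly. It is a degree-preserving Poisson automorphism of $A[[t]]$, characterised by
$$\phi_g\equiv\mathrm{id}\pmod t,\qquad\phi_g\,\partial_t\,\phi_g^{-1}=\nabla_g.$$

Define $g\star h=g\cdot\phi_g(h)$, componentwise. Then
$$\phi_g\nabla_h\phi_g^{-1}=\partial_t+\delta_g+\delta_{\phi_g(h)}=\nabla_{g\star h},$$
so $\phi_g\phi_h=\phi_{g\star h}$. Thus $\star$ is associative, and $\mathcal G(U)$ is a group in which $g$ has inverse $\phi_g^{-1}(1/g)$.

The class of $g\star h$ modulo $t^j$ depends only on the classes of $g$ and $h$. So $\mathcal G_j=\{g\equiv1\bmod t^j\}$ is a normal subgroup. For $j\ge1$,
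$$(1+t^jc)\star g\equiv g\star(1+t^jc)\equiv g\,(1+t^jc)\pmod{t^{j+1}}.$$
We therefore have central extensions
$$0\to(A_{-j})^{r}\to\mathcal G/\mathcal G_{j+1}\to\mathcal G/\mathcal G_j\to1.\tag{4}$$
The quotient $\mathcal G/\mathcal G_1$ is the group of $r$-tuples of homogeneous units of $A$.

If $g$ is pulled back from $X$, then $\phi_g=\exp(-t\delta_g)$ is the substitution $\xi\mapsto\xi-t\sum a_i\,d\log g_i$. It fixes functions on $X$. So the transition functions of §2 form a $\mathcal G$-valued cocycle $g^X$ on $M$, and its automorphisms $\phi$ are exactly the gluing maps (2).

**Lemma 4.** *The transition functions of $(L_1',\dots,L_r')$ lift to a $\mathcal G$-valued cocycle $(g_{\alpha\beta})$ on $Y$. Its restriction to $M$ is cohomologous to $g^X$, compatibly with the isomorphisms $L_i'|_M\cong\pi^*L_i$.*

*Proof.* Choose a finite cover of $Y$ by invariant affine open sets $U_\alpha$ on which the $L_i'$ have homogeneous frames. The transition functions form a cocycle in $\mathcal G/\mathcal G_1$.

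By (4), the obstruction to lifting a cocycle from $\mathcal G/\mathcal G_j$ to $\mathcal G/\mathcal G_{j+1}$ lies in $H^2(Y,\mathcal O)_{-j}^{\,r}$. This is zero by Proposition 3. The successive lifts converge $t$-adically.

On $M$, use the invariant affine cover $(U_\alpha\cap T^*X_\beta)$. The two cocycles are cohomologous modulo $t$. If they agree modulo $t^j$, their difference modulo $t^{j+1}$ defines a class in $H^1(M,\mathcal O)_{-j}^{\,r}$. This is zero, because
$$H^1(M,\mathcal O)=\bigoplus_{k\ge0}H^1(X,S^kT_X).$$
So a coboundary from $\mathcal G_j$ makes them agree modulo $t^{j+1}$. These corrections also converge. ∎

### Formal sections

Let $L'=\bigotimes (L_i')^{m_i}$ and $L=\bigotimes L_i^{m_i}$, with $m_i\in\mathbb Z$. Let $e_\alpha$ be the homogeneous frame of $L'$ on $U_\alpha$. A *formal section of $L'$ of degree $k$* is a family of series $s_\alpha=\sum_js_{\alpha,j}t^j$, homogeneous of degree $k-\deg e_\alpha$, such that
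$$s_\alpha=\Big(\prod_ig_{i,\alpha\beta}^{m_i}\Big)\,\phi_{g_{\alpha\beta}}(s_\beta).\tag{5}$$

Over $T^*X_\beta$ every homogeneous series is a polynomial in $t$. So Lemma 4 and (2) give an identification
$$\{\text{formal sections of }L'\text{ over }M\text{ of degree }k\}=H^0(X,S^kV\otimes L).\tag{6}$$
It is compatible with products and with reduction modulo $t$.

**Lemma 5.** *If $H^1(Y,L')=0$, every element of $H^0(Y,L')_k$ is the symbol of an element of $\mathcal N^k(X,L)$.*

*Proof.* Suppose (5) holds modulo $t^j$, with $j\geq1$. The coefficient of $t^j$ in the error is a Čech cocycle of degree $k-j$ with values in $L'$. It is a coboundary, so it can be removed by changing the $s_{\alpha,j}$. In the limit we obtain a formal section over $Y$. Restrict it to $M$ and use (6). ∎

**Lemma 6.** *If $L'$ is pulled back from $Y_1$, every formal section of $L'$ over $M$ extends to $Y$.*

*Proof.* We show by induction on $j$ that the rational functions $s_{\alpha,j}$ are regular on $U_\alpha$. By (5) and the induction hypothesis, $s_{\alpha,j}e_\alpha-s_{\beta,j}e_\beta$ is regular on $U_\alpha\cap U_\beta$. So the polar divisors of the $s_{\alpha,j}$ glue to an effective divisor $\Gamma$. It is disjoint from $M$, hence $\rho$-exceptional.

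Suppose $\Gamma\neq0$. Take $F$ and $C$ from Lemma 1, and $N>0$ with $N\Gamma$ Cartier. The sections $(s_{\alpha,j}e_\alpha)^N$ restrict on $F$ to a single non-zero section of $(L')^N(N\Gamma)|_F$. But this line bundle has negative degree on the curves $C$, which cover a dense subset of $F$. Hence $\Gamma=0$, and normality completes the induction. ∎

## 5. Proofs of Theorems A and B

### Theorem A

For a line bundle $\zeta$ and a vector bundle $\mathcal F$ on a projective variety of dimension $d$, we have
$$h^0(\zeta^m\otimes\mathcal F)=\operatorname{rk}\mathcal F\cdot\operatorname{vol}(\zeta)\,m^d/d!+o(m^d).$$
Indeed, the volume is a limit [La, Example 11.4.7], and altering $\mathcal F$ along a divisor changes $h^0$ by $O(m^{d-1})$. We apply this to $\zeta=\mathcal O_{\mathbb P(V)}(1)$, with $d=2n$. By (1), the formula in Theorem A reduces to
$$\operatorname{vol}(\zeta)=\operatorname{vol}(T_X).\tag{7}$$

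Filtering by degree gives $\dim\mathcal N^m(X)\le\sum_{k\le m}h^0(S^kT_X)$. Hence $\operatorname{vol}(\zeta)\le\operatorname{vol}(T_X)$.

For the other inequality, recall that $Y$ is projective over the affine variety $Y_0$. By Serre's theorem there is a line bundle $L'$ with $H^1(Y,L')=0$ and $H^0(Y,L')\ne0$. Include it among the $L_i'$, and choose a non-zero homogeneous section $u$, of degree $k_0$ say.

By Lemma 5, every homogeneous element of $uS\subset H^0(Y,L')$ is a symbol. Therefore
$$\dim\mathcal N^m(X,L)\ge\sum_{k\le m-k_0}h^0(X,S^kT_X).$$
This proves (7).

If $T_X$ is big, the formula gives $\mathcal N(X,E)\ne0$ for all $E\ne0$. Conversely, suppose $\mathcal N(X,H^{-1})\neq0$. Then $m\zeta-H$ is effective on $\mathbb P(V)$ for some $m$. Also $\zeta+bH$ is ample for large $b$. So
$$(1+bm)\zeta=(\zeta+bH)+b(m\zeta-H)$$
is big, and $T_X$ is big by (7). ∎

### Theorem B

The implication (3)⇒(2) is [HP1, Theorem 1.2]. The implication (2)⇒(1) follows from $\mathcal N(X,E)=H^0(Z,\pi^*E)$.

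Assume the lifting property (1). A basis $(x_i)$ of $H^0(X,H)$ defines a surjection $\bigoplus_iH^{-1}\to\mathcal O_X$. Lifting the function $1$ gives, for some $N$, an identity
$$\sum_ix_i\eta_i=t^N,\qquad\eta_i\in H^0(X,S^NV\otimes H^{-1}).\tag{8}$$
In particular $\mathcal N(X,H^{-1})\ne0$, so $T_X$ is big, as shown above.

Include $L'=\rho^*\mathcal O_{Y_1}(1)$ among the $L_i'$. By (6) and Lemma 6, the $x_i$ and $\eta_i$ are formal sections of $L'$ and $(L')^{-1}$ over all of $Y$. They still satisfy (8).

Suppose $Y\ne M$. Since $Y$ is proper over the cone $Y_0$, every $\mathbb G_m$-orbit has a limit at $0$. So the closed invariant set $Y\setminus M$ contains a fixed point $p$, say $p\in U_\alpha$. Every homogeneous function of non-zero degree vanishes at $p$.

Some homogeneous element of $R_1$ generates $L'$ at $p$, and its degree $k$ is non-negative. Its ratio with $e_\alpha$ is non-zero at $p$, so $\deg e_\alpha=k$.

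The formal section $x_i$ has degree $0$, so its coefficient $x_{i,\alpha,j}$ has degree $-k-j$. For $j\ge1$ this degree is negative, and the coefficient vanishes at $p$. For $j=0$ it vanishes at $p$ because $x_i$ vanishes on $Y_1\setminus M$.

Evaluating the coefficients of (8) at $p$ now gives $0=t^N$ in $\mathbb C[[t]]$, which is absurd. So $Y=M$, and $T^*X\to Y_0$ is proper.

The fibre over the vertex of $Y_0$ is then complete and invariant under scaling. It is therefore the zero section. This means that $\mathcal O_{\mathbb P(T_X)}(1)$ is semiample, so $T_X$ is nef. ∎

## 6. Proof of Theorem C

Kawamata–Viehweg vanishing on $\mathbb P(T_X)$ gives $H^2(X,\mathcal O)=0$, so (H1) holds. Condition (H2) follows from [BCHM, Corollary 1.3.2]. By the main theorem of [FL], the map $M\to Y_0$ is birational and $Y_0$ has symplectic singularities. These are rational [Be].

**Part 1.** The morphism $Y\to Y_0$ is projective and birational, and both varieties have rational singularities. Hence $H^1(Y,\mathcal O)=0$ and $H^0(Y,\mathcal O)=S$. Apply Lemma 5 with $L'=\mathcal O_Y$.

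**Part 2.** Put $\mathcal R=\bigoplus_mH^0(X,S^mV)$. By Part 1, $\mathcal R/t\mathcal R=S$, so $\mathcal R$ is finitely generated. By Elkik's theorem [El], $\operatorname{Spec}\mathcal R$ has rational singularities near $t=0$, and hence everywhere by homogeneity. Since $\mathcal R[t^{-1}]=\mathcal O(Z)[t^{\pm1}]$, the affine variety $Q=\operatorname{Spec}\mathcal O(Z)$ has rational singularities. We show that $Z\to Q$ is an open immersion.

*The map is birational.* By Theorem A there is a non-zero $\eta\in\mathcal N(X,H^{-1})$. Take $0\neq x\in H^0(X,H)$ and put $g=x\eta$. Then $Z_g=\{g\neq0\}$ is a principal open subset of the affine variety $\pi^{-1}\{x\ne0\}$. So $Z_g=\operatorname{Spec}\mathcal O(Z)_g=Q_g$.

*Every prime divisor $P\subset Q$ comes from a divisor of $Z$.* Suppose not. Take a rational function on $Q$ whose only pole is $P$. Multiply it by a high power of a regular function that vanishes on the images of the finitely many contracted divisors of $Z$, but not on $P$. The product lies in $\mathcal O(Z)=\mathcal O(Q)$ and has a pole along $P$, a contradiction.

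Now resolve the closure of the graph of $Z\to Q$ in $\mathbb P(V)\times Q$. This gives a smooth variety $W\supset Z$ with a projective birational morphism $p:W\to Q$ and a morphism $\pi':W\to X$ extending $\pi$. We may assume that $W\setminus Z$ is a divisor. By the last paragraph it is $p$-exceptional.

By (2), $\Omega=\sum d\xi_j\wedge dz_j$ is a global closed algebraic form on $Z$. It is regular in codimension one on $Q$. On a variety with rational singularities such forms extend to every resolution [KS]. So $\Omega$ is regular on $W$.

We have $\sigma^*\Omega=i\omega$, and $\sigma$ is a homotopy equivalence. Hence $\pi'^*[\omega]-[\operatorname{Im}\Omega]$ vanishes on $Z$. By the Gysin sequence,
$$\pi'^*[\omega]=[\operatorname{Im}\Omega]-[\Gamma]$$
for a real divisor $\Gamma$ supported on $W\setminus Z$. A holomorphic $2$-form vanishes on curves. So every complete curve $C\subset W$ satisfies
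$$-\Gamma\cdot C=\int_C\pi'^*\omega\ge0.$$
By the negativity lemma [KM, Lemma 3.39], $\Gamma$ is effective, and each fibre of $p$ is either contained in its support or disjoint from it.

Let $z\in Z$. The fibre of $p$ through $z$ is disjoint from $\Gamma$, so $\pi'$ contracts all its curves. This fibre is connected, so it maps to the point $\pi(z)$.

Let $X_0$ be an affine neighbourhood of $\pi(z)$. By properness there is $g\in\mathcal O(Q)$ with $g(p(z))\ne0$ and $\pi'(p^{-1}Q_g)\subset X_0$. Then $Z_g$ is a principal open subset of the affine variety $\pi^{-1}(X_0)$, so $Z_g=Q_g$. Hence $Z\to Q$ is an open immersion.

Extend $\pi^*E$ to a coherent sheaf on the affine variety $Q$. Its global sections attain arbitrary finite jets at finitely many points of $Z$. Since $(\partial q_j/\partial\bar z_k)$ is invertible, $\sigma^*$ identifies holomorphic jets at $\sigma(x)$ with $C^\infty$ jets at $x$. Equation (1) finishes the proof. ∎

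## 7. Proof of Theorem D

Let $\{\,,\}_\omega$ be the Poisson bracket of a Kähler form. For holomorphic $h$, the operator $\{h,\cdot\}_\omega$ is a fixed non-zero multiple of $\sum_jh_{z_j}\bar D_j$. Nearly holomorphic functions of degree $\le m$ form the kernel of $\bar D^{m+1}$ (see [S14, §1]). So a smooth function $f$ is nearly holomorphic of degree $\le m$ if and only if
$$\{h_0,\{h_1,\dots\{h_m,f\}_\omega\dots\}_\omega\}_\omega=0$$
for all local holomorphic functions $h_0,\dots,h_m$.

Local holomorphic functions on the Kähler quotient $X$ lift to $K$-invariant holomorphic functions on open subsets of $N$. Reduction preserves Poisson brackets of invariant functions. Hence $K$-invariant nearly holomorphic functions on $N$ descend to nearly holomorphic functions on $X$.

The real coordinates on $\mathbb C^a$ are nearly holomorphic. So are the components of the moment map $F\hookrightarrow\mathfrak u^*$, since their $(1,0)$-gradients are holomorphic. Together they embed $N$ equivariantly in a real representation of $K$.

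A smooth function on $X$ lifts to the compact submanifold $\mu^{-1}(0)$. Approximate the lift in $C^\infty$ by polynomials, and average them over $K$. This shows that $\mathcal N(X)$ is dense in $C^\infty(X)$.

Fix $x\in X$. By density, there are $2n$ elements of $\mathcal N(X)$ with linearly independent differentials at $x$. They define a morphism $Z\to\mathbb A^{2n}$ that is étale at $\sigma(x)$.

Let $Q$ be the normalisation of $\mathbb A^{2n}$ in $\mathbb C(Z)$. The induced morphism $Z\to Q$ is separated, birational, and quasi-finite at $\sigma(x)$. By Zariski's main theorem it is an isomorphism over a principal open neighbourhood $Q_g$ of the image of $\sigma(x)$.

Thus $Z_g$ is affine, and $H^0(Z_g,\pi^*E)=H^0(Z,\pi^*E)_g$. So $\mathcal N(X,E)$ spans the fibre $E_x$.

By compactness and a partition of unity, every smooth section of $E$ is a finite sum $\sum h_is_i$ with $h_i\in C^\infty(X)$ and $s_i\in\mathcal N(X,E)$. Approximating the $h_i$ by elements of $\mathcal N(X)$ proves the theorem. ∎

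## 8. Proof of Theorem E

Necessity is clear. For sufficiency, write $f=\sum f_Iq^I$ off $A$ in a chart of $X$. Taylor's formula in the variables $q$ gives
$$f_I=\frac1{I!}\sum_{|J|\le m-|I|}\frac{(-q)^J}{J!}\,\bar D^{I+J}f.$$
So each $f_I$ is holomorphic off $A$ and locally square integrable. It therefore extends holomorphically across $A$.

For sharpness, take the trivial line bundle on $\mathbb P^1$, with $\Psi=\log(1+|z|^2)$ and $q=\bar z/(1+|z|^2)$. At infinity use $w=1/z$ and $\tilde q=\bar w/(1+|w|^2)$. Then $\tilde q=z(1-zq)$. For $0\le j\le m$ put
$$f_j=z^{j+1}(1-zq)^j=\tilde q^{\,j}/w.$$
Near $w=0$, the section $\bar D^if_j$ is bounded for $i<j$ and zero for $i>j$. For $i=j$ its coefficient is $j!/w$, which is not square integrable. So $f_j$ satisfies every condition except the $j$-th, and it does not extend. ∎

In particular,
$$f_1=z^2(1-zq)=\frac{z^2}{1+|z|^2}$$
is a bounded polynomial in $z$ and $q$ with no limit at infinity. This contradicts the first assertion of [S13, Theorem A]. The proof there uses that square integrability is preserved by the Lie algebra action. But that action sends $f_1$ to a multiple of $2z-3z^2q$, which is not square integrable.
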